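\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\U}{{\rm U}}
\newcommand{\Sr}{{\rm S}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\di}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\DeclareMathOperator{\cdet}{cdet}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

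\begin{document}

\title{\Large\bf An elementary proof of the quantization theorem\\
for shift of argument subalgebras in type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every $n\times n$ matrix $\mu$ determines a Poisson commutative subalgebra of
$\Sr(\gl_n)$ and a commutative subalgebra of $\U(\gl_n)$. Futorny and Molev
found free generators of the second algebra and showed that it quantizes the
first. We prove their theorem by linear algebra. The relations among the
standard generators come from one Laplace expansion, and the independence of
the remaining generators comes from deleting the last row and column of $\mu$.
Bolsinov's criterion, the index of the centralizer of $\mu$ and the Poisson
bracket are not used.
\end{abstract}

\section{Introduction}

\paragraph{Shift of argument subalgebras.}

Let $\g$ be a complex reductive Lie algebra and let $\mu\in\g^*$. View
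$\Sr(\g)$ as the algebra of polynomial functions on $\g^*$. As $P$ runs over
the invariants $\Sr(\g)^{\g}$, the coefficients of the powers of $z$ in
$P(x+z\mu)$ generate the {\em shift of argument subalgebra}
$\ol\Ac_\mu\subset\Sr(\g)$. It was introduced by Mishchenko and
Fomenko~\cite{mf}, who proved that it is Poisson commutative.

\paragraph{Vinberg's problem.}

Vinberg~\cite{v} asked whether $\ol\Ac_\mu$ is the associated graded algebra
of a commutative subalgebra of $\U(\g)$. A candidate comes from the
{\em Feigin--Frenkel center} $\z(\wh\g)$, a commutative subalgebra of
$\U(t^{-1}\g[t^{-1}])$. Write $X[r]=Xt^r$ and, for $z\ne0$, consider the
homomorphism
\begin{equation}\label{rho}
\varrho_{\mu,z}:\U(t^{-1}\g[t^{-1}])\to\U(\g),\qquad
X[r]\mapsto Xz^r+\de_{r,-1}\,\mu(X).
\end{equation}
The algebra $\Ac_\mu=\varrho_{\mu,z}\big(\z(\wh\g)\big)$ is the same for all
such $z$. The equality $\gr\Ac_\mu=\ol\Ac_\mu$ is due to Rybnikov~\cite{r} when
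$\mu$ is regular semisimple. Feigin, Frenkel and Toledano Laredo~\cite{fft}
proved it for regular $\mu$ and conjectured it for all $\mu$. For $\g=\gl_n$
the conjecture was settled by Futorny and Molev~\cite{fm}, in the sharper form
stated below. Our purpose is to give a simpler proof of their result.

\paragraph{Generators of $\Ac_\mu$.}

Let $E_{ij}$ be the standard basis of $\gl_n$, and identify $\mu$ with the
matrix $[\mu(E_{ij})]$. The algebra $\Ac_\mu$ has standard generators
$\phi^{(k)}_m$ with $0\leqslant k<m\leqslant n$, defined in \eqref{phimk}.
Place them in the staircase diagram $\Ga=(n,n-1,\dots,1)$ so that row $l$
reads, from left to right,
\begin{equation}\label{row}
\phi^{(n-l)}_n,\quad \phi^{(n-l-1)}_{n-1},\quad\dots,\quad\phi^{(0)}_l.
\end{equation}
For each of the distinct eigenvalues $\la_i$ of $\mu$, let
$\al^{(i)}_1\geqslant\al^{(i)}_2\geqslant\cdots$ be the sizes of its Jordan
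blocks, followed by zeros. Define the diagram $\ga=(\ga_1,\ga_2,\dots)$ by
\begin{equation}\label{gamma}
\ga_l=\sum_i\,\sum_{j>l}\al^{(i)}_j.
\end{equation}
Removing the first $\ga_l$ boxes from row $l$ of $\Ga$, for each $l$, leaves
the skew diagram $\Ga/\ga$.

\begin{mthm}[Futorny and Molev \cite{fm}]
For every $n\times n$ matrix $\mu$, the elements $\phi^{(k)}_m$ lying in
$\Ga/\ga$ are algebraically independent and generate $\Ac_\mu$. Furthermore,
$\gr\Ac_\mu=\ol\Ac_\mu$.
\end{mthm}

\begin{example}
Let $n=5$ and let $\mu$ have two eigenvalues, with Jordan blocks of sizes
$(2,1)$ and $(1,1)$. Here $\ga=(2)$, so we discard $\phi^{(4)}_5$ and
$\phi^{(3)}_4$. The other thirteen elements freely generate $\Ac_\mu$.
\qed
\end{example}

The difficult part of the theorem is the algebraic independence. In \cite{fm}
it is deduced from Bolsinov's completeness criterion~\cite{b} and from the
equality $\ind\gl_n^{\,\mu}=n$ for the index of the centralizer of $\mu$. This
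equality is a case of the Bolsinov--Elashvili conjecture and was proved by
Yakimova~\cite{y}. A second proof of the theorem, which also covers type $C$,
was given by Molev and Yakimova~\cite{my}. It goes through a maximality property
of $\ol\Ac_\mu$ and uses the same two results, together with the theory of
symmetric invariants of centralizers~\cite{ppy}. On the classical side,
Garazha~\cite{g1,g2} applied Kronecker's theory of pencils to the shifted
characteristic polynomial and obtained complete systems of functions in
bi-involution for all $\mu$.

The new step here is Lemma~\ref{lem:rank}. It replaces both the criterion and
the index equality by a short induction on $n$, which treats all Jordan types
at once. From \cite{fm} we keep the row polynomials $\Phi_l$, the idea of
factoring them, and the final passage to symbols. The factorization is obtained
there from a translation identity and a study of the minors of Jordan matrices.
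We read it off from the Laplace expansion and the classical formula for the
greatest common divisor of minors. Apart from textbook facts, we quote only
Theorem~\ref{thm:ff}. That result does not involve $\mu$; it supplies the
elements in the statement of the Main Theorem and is also the starting point
of \cite{fm}.

\section{Generators of $\z(\wh\gl_n)$}

Let $\wh\gl_n=\gl_n[t,t^{-1}]\oplus\CC K$ be the affine Kac--Moody algebra
attached to the form $\tr XY-\frac1n\tr X\tr Y$. Its vacuum module at the
critical level $K=-n$ is identified with $\U(t^{-1}\gl_n[t^{-1}])$, and
$\z(\wh\gl_n)$ consists of the vectors annihilated by $\gl_n[t]$.

Let $T$ be the derivation of $\U(t^{-1}\gl_n[t^{-1}])$ with
$T(X[r])=-rX[r-1]$. Adjoin an element $\tau$ to this algebra, subject to
$[\tau,S]=T(S)$ for all $S$. The {\em column-determinant} of an $l\times l$
matrix $M$ over any ring is
\[
\cdet M=\sum_{\si\in\mathfrak S_l}\sgn\si\cdot M_{\si(1)1}\cdots M_{\si(l)l}.
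\]
Throughout, a scalar, a variable or an operator added to a square matrix is
added to each diagonal entry. For the matrix $E[-1]=\big[E_{ij}[-1]\big]$ write
\begin{equation}\label{cdet}
\cdet\big(\tau+E[-1]\big)=\tau^n+\phi_1\tau^{n-1}+\dots+\phi_n,
\qquad \phi_m\in\U(t^{-1}\gl_n[t^{-1}]).
\end{equation}
The element $\phi_m$ is homogeneous of degree $m$ if $X[-r]$ is given degree
$r$.

\begin{thm}\label{thm:ff}
The commutative algebra $\z(\wh\gl_n)$ is generated by the elements
$T^r\phi_m$ with $1\leqslant m\leqslant n$ and $r\geqslant0$.
\qed
\end{thm}

This is the Feigin--Frenkel theorem~\cite{ff} with the generators of Chervov
and Talalaev~\cite{ct}; see \cite{cm} or \cite[Sec.~7.1]{m}.

\section{Generators of $\Ac_\mu$}

We recall the standard passage from Theorem~\ref{thm:ff} to $\Ac_\mu$. Treat
$z$ in \eqref{rho} as a variable and define $\phi^{(k)}_m\in\U(\gl_n)$ by
\begin{equation}\label{phimk}
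\phi_m(z)=\varrho_{\mu,z}(\phi_m)=\sum_{k=0}^m\phi^{(k)}_m z^{k-m}.
\end{equation}
The constant term $\phi^{(m)}_m$ is a scalar. A check on the elements $X[r]$
gives
\begin{equation}\label{inter}
\varrho_{\mu,z}\circ T=-\di_z\circ\varrho_{\mu,z}.
\end{equation}
So, by Theorem~\ref{thm:ff}, the algebra $\Ac_\mu$ is generated by the Taylor
coefficients of $\phi_1(z),\dots,\phi_n(z)$ at any chosen nonzero point. The
Taylor coefficients of a vector-valued Laurent polynomial span the same space as
its Laurent coefficients, since the same linear functionals vanish on both
families. Hence the elements $\phi^{(k)}_m$ lying in $\Ga$ generate $\Ac_\mu$.

Let $u$ be another variable, and collect the row \eqref{row} into the polynomial
\[
\Phi_l(u)=\phi^{(n-l)}_n+\phi^{(n-l-1)}_{n-1}u+\dots+\phi^{(0)}_l u^{n-l}.
\]
The part of this row in $\Ga/\ga$ consists of the coefficients of $u^j$ with
$j\geqslant\ga_l$. By \eqref{inter}, the rule $\tau\mapsto u-\di_z$ extends
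$\varrho_{\mu,z}$ to a homomorphism into differential operators in $z$. Apply
the image of \eqref{cdet} to the constant function $1$. With $E=[E_{ij}]$, we
obtain
\begin{equation}\label{quant}
\cdet\big(u+\mu-\di_z+Ez^{-1}\big)\,1
=\det(u+\mu)+\sum_{l=1}^n\Phi_l(u)\,z^{-l}.
\end{equation}

For the classical counterpart, take the entries of $E$ in $\Sr(\gl_n)$ and
expand
\begin{equation}\label{class}
\det(u+\mu+sE)=\det(u+\mu)+\sum_{l=1}^n\ol\Phi_l(u)\,s^l,\qquad
\ol\Phi_l(u)=\sum_{k=0}^{n-l}\ol\phi^{\,(k)}_{l+k}\,u^{n-l-k}.
\end{equation}
The coefficients of $\det(u+E)$ are homogeneous generators of
$\Sr(\gl_n)^{\gl_n}$, so their shifts $\ol\phi^{\,(k)}_m$ generate
$\ol\Ac_\mu$. We place $\ol\phi^{\,(k)}_m$ in the same box of $\Ga$ as
$\phi^{(k)}_m$.

\section{Proof of the Main Theorem}

Let $I=\{i_1<\dots<i_l\}$ and $J=\{j_1<\dots<j_l\}$ be subsets of
$\{1,\dots,n\}$. Denote by $c_{IJ}(u)\in\CC[u]$ the minor of $u+\mu$ obtained by
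deleting the rows $I$ and the columns $J$, multiplied by
$(-1)^{\sum_a(i_a+j_a)}$. Introduce the Capelli minors and the ordinary minors
\[
C_{IJ}=\cdet\big[E_{i_aj_b}+(l-b)\,\de_{i_aj_b}\big]_{a,b=1}^l\in\U(\gl_n),
\qquad
\ol C_{IJ}=\det\big[E_{i_aj_b}\big]_{a,b=1}^l\in\Sr(\gl_n).
\]

\begin{lem}\label{lem:laplace}
For $l=1,\dots,n$ we have
\[
\Phi_l(u)=\sum_{|I|=|J|=l}c_{IJ}(u)\,C_{IJ},\qquad
\ol\Phi_l(u)=\sum_{|I|=|J|=l}c_{IJ}(u)\,\ol C_{IJ}.
\]
In particular, $\phi^{(k)}_m$ has filtration degree at most $m-k$, and its image
in $\Sr^{m-k}(\gl_n)$ is $\ol\phi^{\,(k)}_m$.
\end{lem}

\begin{proof}
Put $N=-\di_z+Ez^{-1}$. Expand $\cdet\big((u+\mu)+N\big)$ and group the terms
by the rows $I$ and the columns $J$ in which an entry of $N$ is chosen. The
entries of $u+\mu$ are central, and those of $N$ stay in the order of their
columns. So, as in the commutative case, the group indexed by $I,J$ adds up to
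$c_{IJ}(u)\cdet[N_{i_aj_b}]$. Since
\[
N_{ij}(wz^{-r})=(E_{ij}+r\,\de_{ij})\,w\,z^{-r-1}
\qquad\text{for } w\in\U(\gl_n),
\]
we have $\cdet[N_{i_aj_b}]\,1=C_{IJ}\,z^{-l}$. Comparison with \eqref{quant}
gives the first formula. The second follows from the same expansion with $sE$
in place of $N$. Finally, $\ol C_{IJ}$ is the symbol of $C_{IJ}$.
\end{proof}

\begin{cor}\label{cor:gen}
The elements $\phi^{(k)}_m$ lying in $\Ga/\ga$ generate $\Ac_\mu$, and the
elements $\ol\phi^{\,(k)}_m$ lying in $\Ga/\ga$ generate $\ol\Ac_\mu$.
\end{cor}

\begin{proof}
By the Smith normal form of $u+\mu$ (see \cite[Ch.~VI]{gant}), the greatest
common divisor of its minors of size $n-l$ is
\[
D_l(u)=\prod_i\,\prod_{j>l}\,(u+\la_i)^{\al^{(i)}_j}.
\]
Its degree is $\ga_l$; in particular, $\ga_l\leqslant n-l$. By
Lemma~\ref{lem:laplace}, $D_l(u)$ divides $\Phi_l(u)=\sum_j a_ju^j$. If
$R_j(u)\in\CC[u]$ is the remainder of $u^j$ modulo $D_l(u)$, this means that
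\[
\sum_{j<\ga_l}a_j\,u^j=-\sum_{j\geqslant\ga_l}a_j\,R_j(u).
\]
Thus the discarded elements of row $l$ are linear combinations of the retained
ones. The same reasoning applies to $\ol\Phi_l(u)$.
\end{proof}

We turn to algebraic independence, beginning with a fact about rectangular
matrices.

\begin{lem}\label{lem:pencil}
Let $n\geqslant2$ and let $\nu$ be an $(n-1)\times n$ matrix of rank $q$. The
$(n-1)\times n$ matrices $Y$ for which the maximal minors of $\nu+sY$ span a
subspace of $\CC[s]$ of dimension at least $q+1$ form a nonempty Zariski open
set.
\end{lem}

\begin{proof}
The condition is open, so one example suffices. The span of the maximal minors
is unchanged when $(\nu,Y)$ is replaced by $(g\nu h,gYh)$ with
$g\in\GL_{n-1}$ and $h\in\GL_n$. We may therefore assume that
$\nu=e_{11}+\dots+e_{qq}$, where the $e_{ij}$ are matrix units. Take
$Y=e_{12}+e_{23}+\dots+e_{n-1,n}$. For $j=1,\dots,q+1$, deleting column $j$ from
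$\nu+sY$ leaves a block-diagonal matrix with two triangular blocks. The first
has $j-1$ diagonal entries, all equal to $1$, and the second has $n-j$ diagonal
entries, all equal to $s$. These $q+1$ minors are thus the distinct powers
$s^{n-j}$.
\end{proof}

\begin{lem}\label{lem:rank}
The transcendence degree of $\ol\Ac_\mu$ is at least $|\Ga/\ga|$.
\end{lem}

\begin{proof}
Consider the polynomial map
\[
F_\mu:X\mapsto\det(u+\mu+sX)
\]
from $n\times n$ matrices to polynomials in $u,s$ of degree at most $n$. By
\eqref{class}, its coordinates are constants and the generators
$\ol\phi^{\,(k)}_m$ of $\ol\Ac_\mu$. By the Jacobian criterion, the
transcendence degree equals the generic rank $d(\mu)$ of the differential of
$F_\mu$, which is also its maximal rank. Put $b(\mu)=|\Ga/\ga|$. We prove
$d(\mu)\geqslant b(\mu)$ by induction on $n$. For $n=1$ both numbers equal $1$.

Let $n\geqslant2$. Conjugating $\mu$ amounts to conjugating $X$, and adding a
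scalar to $\mu$ amounts to translating $u$. Neither operation changes $d(\mu)$
or $b(\mu)$. So we may assume that $\mu$ is an upper triangular Jordan matrix
with $p\geqslant1$ nilpotent blocks, a smallest of which is the last block of
$\mu$. Then the last row of $\mu$ is zero, and the other rows form an
$(n-1)\times n$ matrix $\nu$ of rank $n-p$.

Let $\mu'$ be obtained from $\mu$ by deleting the last row and column. This
shortens the $p$-th largest nilpotent block by one. By \eqref{gamma}, each of
$\ga_1,\dots,\ga_{p-1}$ drops by one and the other $\ga_l$ are unchanged, while
$\Ga$ loses $n$ boxes. Hence
\begin{equation}\label{count}
b(\mu)=b(\mu')+n-p+1.
\end{equation}

Write $X=(Y,x)$, where $Y$ consists of the first $n-1$ rows and $x$ is the last
row. Let $Y'$ be $Y$ without its last column. Since the last row of $\mu$ is
zero, we have the identities
\begin{equation}\label{two}
F_\mu(Y,0)=u\,F_{\mu'}(Y'),\qquad
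F_\mu(Y,x)\big|_{u=0}=s\,\det\begin{bmatrix}\nu+sY\\ x\end{bmatrix}.
\end{equation}
Choose $Y$ in the open set of Lemma~\ref{lem:pencil} so that the differential
of $F_{\mu'}$ at $Y'$ has rank $d(\mu')$. This is possible because any two
nonempty Zariski open subsets of a vector space meet. Let $V\subset\CC[u,s]$ be
the image of the differential of $F_\mu$ at $(Y,0)$, and let
$\pi:V\to\CC[s]$ be evaluation at $u=0$.

Differentiating the first identity in \eqref{two} with respect to $Y$ shows that
$V$ contains a $d(\mu')$-dimensional space of multiples of $u$. So
$\dim\ker\pi\geqslant d(\mu')$. The second identity is linear in $x$.
Differentiating it with respect to the entries of $x$ shows that $\pi(V)$
contains $s$ times each maximal minor of $\nu+sY$. So
$\dim\pi(V)\geqslant n-p+1$. By the induction hypothesis and \eqref{count},
\[
d(\mu)\geqslant\dim V\geqslant d(\mu')+n-p+1\geqslant b(\mu).\qedhere
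\]
\end{proof}

To finish the proof of the Main Theorem, put $b=|\Ga/\ga|$. Let
$f_1,\dots,f_b$ be the elements $\phi^{(k)}_m$ lying in $\Ga/\ga$, and let
$\ol f_1,\dots,\ol f_b$ be the corresponding elements $\ol\phi^{\,(k)}_m$. By
Corollary~\ref{cor:gen} and Lemma~\ref{lem:rank}, the $b$ elements $\ol f_i$
generate an algebra of transcendence degree at least $b$. They are therefore
algebraically independent.

Let $P$ be a nonzero polynomial in $b$ variables. Give the $i$-th variable the
weight $\deg\ol f_i$, and let $P_0$ be the component of $P$ of highest weight,
say $e$. By Lemma~\ref{lem:laplace}, the element $P(f_1,\dots,f_b)$ has
filtration degree at most $e$, and its image in $\Sr^e(\gl_n)$ is
\[
P_0(\ol f_1,\dots,\ol f_b)\ne0.
\]
Hence $P(f_1,\dots,f_b)$ is nonzero and its symbol lies in $\ol\Ac_\mu$. In
particular, the $f_i$ are algebraically independent. Since $\Ac_\mu$ is
commutative, Corollary~\ref{cor:gen} shows that each of its nonzero elements has
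the form $P(f_1,\dots,f_b)$, and so $\gr\Ac_\mu\subset\ol\Ac_\mu$. The reverse
inclusion holds because the generators $\ol f_i$ of $\ol\Ac_\mu$ are the symbols
of the $f_i$.
\qed

\end{document}
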